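# Stochastic Games with Multi-Dimensional Energy-Parity Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study turn-based stochastic games in which one player must satisfy a parity condition and keep several resources non-negative. Almost-sure winning is known to be decidable with one resource, and with several resources in the absence of chance. With several resources and chance it has been open, even for Markov decision processes. We show that, for any number of resources, the almost-surely winning configurations are computable, limit-sure winning is decidable, and the value can be approximated to any precision. The second result also settles limit-sure repeated reachability in single-sided VASS-MDPs. For one resource we place limit-sure winning in $\mathsf{NP}\cap\mathsf{coNP}$. The proofs adapt a method from lexicographic stochastic games: keep only locally optimal actions, add a progress condition, and solve the game in stages.

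## 1 Introduction

*Simple stochastic games* (SGs) [13] are played on a finite graph by two opponents, Max and Min, whose moves have random outcomes. They model a controller that faces both an adversary and noise. Markov decision processes (MDPs) are the one-player case.

A controller often has to meet its specification on a budget, and *energy-parity* objectives express this. Each transition changes $d$ integer resources, none of which may become negative, and the play must satisfy a parity condition. For a given initial credit, one asks whether Max can win with probability 1 (*almost surely*), whether Max can win with probability arbitrarily close to 1 (*limit-surely*), and what the value is.

For $d\ge2$ the resources form a controlled multi-dimensional random walk, and these questions have been open. Mayr, Schewe, Totzke and Wojtczak [21] solve the almost-sure problem for $d=1$ and leave its decidability in higher dimension open, for both games and MDPs. Abdulla et al. [1] leave the limit-sure problem open already for MDPs with Büchi conditions.

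We answer all three questions in every dimension.

- *Almost-sure winning.* The minimal credits with which Max wins almost surely are computable.
- *Limit-sure winning.* It is decidable whether a given credit has value 1. This includes the problem left open in [1].
- *Approximation.* The value can be computed to any given precision.
- *Complexity for one resource.* For $d=1$, limit-sure winning is in $\mathsf{NP}\cap\mathsf{coNP}$.

For $d\ge2$ we prove decidability only and give no upper complexity bound.

*Technical contribution.* We build on the treatment of lexicographic objectives by Chatterjee, Katoen, Weininger and Winkler [10]. They delete the actions that are not locally optimal for a more important objective. Since the remaining actions may stall forever, they add a progress condition. They then solve general games in *stages*, indexed by the objectives already decided and joined by quantified reachability objectives.

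Here the more important objectives are the non-negative combinations of resources that cannot grow in the long run, and then the winning probability with large credit. The main new ingredient is the right progress condition. If every move can be undone without risk in the resources that cannot grow, then a long random excursion can be undone at a cost sublinear in its length. A stage is the set of resources that have become large.

**Related work.** Earlier work falls into four groups.

(a) *One resource.* Almost-sure and limit-sure winning in MDPs are in $\mathsf{NP}\cap\mathsf{coNP}$, and almost-sure winning may need infinite memory [7, 20]. Almost-sure winning in SGs has the same upper bound [21]. Values can be approximated, both without parity [5] and with it [14]. Comparing the value exactly with a threshold is Positivity-hard [22].

(b) *Several resources without chance.* Minimal winning credits are computable [2], finite memory suffices [11], and the problem is 2-EXPTIME-complete for a given credit [12].

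(c) *Several resources with chance.* The probability of exhausting a counter can be approximated when there are no players [6]. In single-sided VASS-MDPs, almost-sure Büchi and limit-sure reachability objectives are decidable [1]. One energy condition together with several mean-payoff conditions is treated for MDPs in [15]. Recent work on VASS-MDPs concerns asymptotic complexity [3]. To our knowledge, none of the four results above was known.

(d) *Borrowed techniques.* The objective Gain and the exchange of energy for a good priority come from [20, 21]. Truncation at a large counter value is from [5, 14], and induction on the set of large counters from [2, 23]. We also use duality for cycles [19], alternation of gaining and repairing phases [15], a simulation of chance by two players [7], interleaving of strategies [17, 18], and strategy improvement over value classes [8, 16].

**Structure of this paper.** Section 2 fixes the model. Section 3 solves games in which the credit may be taken as large as needed. Section 4 reduces the general case to this one and derives the main results, and Section 5 concludes. Every proof sketch is completed in the appendix.

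## 2 Preliminaries

**Notation.** Let $[d]=\{1,\dots,d\}$, where $d=0$ is allowed. Vectors are compared componentwise, $x^I$ is the restriction of $x$ to the coordinates in $I$, and $\mathbf 1$ is the all-ones vector.

### 2.1 Basic Definitions

**Definition 1 (SG).** An SG $\mathcal G$ of dimension $d$ has a finite set $S$ of states, each owned by Max or Min. Each state $s$ has a finite non-empty set $\mathsf{Act}(s)$ of actions, and these sets are disjoint. Each action $a$ has a priority in $\mathbb N$ and a finitely supported rational distribution over $\mathbb Z^d\times S$. If $(w,s')$ is in its support, then $t=(a,w,s')$ is a *transition* with *weight* $w$ and probability $P(t)$.

We write $w_{\max}$ for the largest absolute value of a weight entry. An SG in which Min has no choices is an *MDP*.

**Strategies.** Paths are sequences of consecutive transitions, and plays are infinite paths. Along a play, $s_n$ is the state and $W_n$ the total weight after $n$ steps. Strategies may randomize and depend on the history. They may also use private random memory, which adds no power by Kuhn's theorem. A strategy is *MD* if it is memoryless and deterministic. Fixing an MD strategy $\tau$ of Min gives an MDP $\mathcal G^\tau$.

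**End components.** An *end component* (EC) is a non-empty set $C$ of actions whose transitions stay among the states owning these actions and connect them strongly. Let $\mathrm{Inf}$ be the set of actions played infinitely often. Almost surely, $\mathrm{Inf}$ is an EC and each of its transitions is taken infinitely often [4].

### 2.2 Stochastic Energy-Parity Games

**Definition 2 (Objective and value).** A play satisfies $\mathsf{Par}$ if the largest priority in $\mathrm{Inf}$ is even. For a *credit* $k\in\mathbb N^d$, it satisfies $\mathsf{EP}(k)$ if it satisfies $\mathsf{Par}$ and $k+W_n\ge0$ for all $n$. Put
$$v(s,k)=\sup_\sigma\inf_\tau\mathbb P_s^{\sigma,\tau}(\mathsf{EP}(k)),\qquad u(s)=\sup_N v(s,N\mathbf 1),\qquad \mathsf{Gain}=\bigcup_k\mathsf{EP}(k).$$
The *configuration* $(s,k)$ is *limit-surely winning* if $v(s,k)=1$. It is *almost-surely winning* if one strategy of Max achieves probability 1 against every $\tau$.

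*Example 1.* Let $d=1$. In the state *dock*, Max can *charge*, which is a loop of weight $+1$ and priority 1, or move to the state *field* at weight 0. The only action of *field* is a loop of priority 2. Its weight is $+1$ with probability $2/3$ and $-1$ otherwise. Then $v(\mathit{field},k)=1-2^{-(k+1)}$, so $(\mathit{dock},0)$ is limit-surely but not almost-surely winning. Charging preserves the value, yet charging forever loses. △

Configurations with the same state are ordered by their credits, and $v$ is monotone. By Dickson's lemma, every set of configurations has finitely many minimal elements, and every decreasing chain of downward-closed sets stabilizes. We use the following result.

**Fact 1 ([2]).** If every action has a single transition, then the minimal configurations from which Max wins the energy-parity objective are computable.

## 3 SGs with Large Credit

In this section we compute $u$, as well as the set of states that are almost-surely winning for some credit. In both cases we also compute how much credit suffices.

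### 3.1 Characterizing Good End Components

We begin with MDPs and with the progress condition.

**Definition 3 (Sustainable EC).** Fix an MDP, a set $Q\subseteq[d]$ and a non-empty family $\mathcal F$ of sets of actions. Let $X\subseteq S\times\mathbb N^Q$.

- An action $a\in\mathsf{Act}(s)$ is *$X$-safe* at $(s,x)$ if $(s',x+w^Q)\in X$ for all its transitions $(a,w,s')$.
- An *$X$-tour* from $(s,x)$ is a finite path that contains an action from each member of $\mathcal F$, and whose actions are $X$-safe at the configurations where they are played.
- $X$ is *recurrent* if each of its elements has an $X$-tour.

An EC $C$ is *$Q$-sustainable* if the MDP formed by $C$ has a non-empty recurrent set for $\mathcal F=\{\{a\}:a\in C\}$.

A union of recurrent sets is recurrent, so there is a largest recurrent set $X^*$.

**Lemma 1.**

(a) The set $X^*$ is upward closed and its minimal elements are computable. From $X^*$, Max can surely keep the resources in $Q$ non-negative while almost surely meeting each member of $\mathcal F$ infinitely often.

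(b) Let $C$ be $Q$-sustainable and let $\pi$ be a finite path in $C$ of weight $w(\pi)$. One can compute a finite-memory routine $\mathsf{undo}(\pi)$ that plays in $C$ and leads from the last state of $\pi$ to its first state in finite expected time. Its accumulated weight in $Q$ surely stays above a computable bound, and is at least $-w(\pi)^Q$ when it stops.

*Proof (Sketch).* Let an opponent either resolve each random choice or hand it to Max, and apply Fact 1. Tours from the minimal elements of $X^*$ form a finite controller. Returning to a node of this controller undoes the transition taken there. See Appendix A.1. ∎

**Definition 4 (Good EC).** For $\lambda\in\mathbb R^d_{\ge0}$, $h:S\to\mathbb R$ and a transition $t=(a,w,s')$ from $s$, let
$$\Delta(t)=\lambda\cdot w+h(s')-h(s).$$
The pair $(\lambda,h)$ is a *bound* for an EC $C$ if the expectation of $\Delta$ is at most 0 under every action of $C$. A coordinate $i$ is *tight* if $\lambda_i>0$ in some bound. The EC is *good* if:

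- **(G1)** its largest priority is even;
- **(G2)** for every bound, $\Delta(t)=0$ on all transitions of $C$;
- **(G3)** it is $Q$-sustainable, where $Q$ is the set of tight coordinates.

A bound certifies that the combined resource $\lambda\cdot W_n$ cannot grow in the long run. Condition (G2) asks every action to be locally optimal for this resource, and to be so without variance. Goodness depends only on $C$. It is decidable by linear programming and Lemma 1.

*Example 2.* Take one state with three actions of priority 0. Action $a$ has weight $(1,-1,1)$ or $(-1,1,1)$, each with probability $1/2$. Actions $b$ and $b'$ have weights $(1,-1,-2)$ and $(-1,1,-2)$.

The EC $\{a\}$ violates (G2) for $\lambda=(1,0,0)$. The EC $\{a,b,b'\}$ is good, with tight coordinates 1 and 2. Undoing every $a$ at once drains the third resource. Playing $a$ for $m$ steps and then correcting the first two resources gains $m-O(\sqrt m)$ in expectation. △

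**Lemma 2.** In an MDP the following hold.

(a) Under every strategy, almost every play in $\mathsf{Gain}$ has a good set $\mathrm{Inf}$.

(b) Given a good EC $C$ and a rational $\varepsilon>0$, one can compute $N$ with the following property. From each state of $C$, some strategy playing in $C$ satisfies $\mathsf{Par}$ almost surely and $\mathsf{EP}(N\mathbf 1)$ with probability at least $1-\varepsilon$.

*Proof (Sketch).* For (a), a bound gives a supermartingale that converges on $\mathsf{Gain}$, which forces (G2). The tight resources are then bounded on both sides, which forces (G3). For (b), duality gives a strategy with zero drift in the tight coordinates and positive drift in the others. Max alternates $m$ steps of it with a correction of expected length $o(m)$. See Appendix A.2. ∎

### 3.2 Algorithm for SGs with Large Credit

The next lemma removes the choices of Min one at a time.

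**Lemma 3 (Interleaving).** Split the actions of a Min state $p$ into non-empty sets $A_1,A_2$, and let $\mathcal G_i$ keep only $A_i$ at $p$. Suppose Max can guarantee $\mathsf{EP}(k_1)$ with probability $1-\varepsilon_1$ from $s$ in $\mathcal G_1$, and $\mathsf{EP}(k_2)$ with probability $1-\varepsilon_2$ from $p$ in $\mathcal G_2$. Then Max can guarantee $\mathsf{EP}(k_1+k_2)$ with probability $1-\varepsilon_1-\varepsilon_2$ from $s$ in $\mathcal G$.

*Proof (Sketch).* Max views the play as two interleaved plays, one in each $\mathcal G_i$. See Appendix A.3. ∎

For an MDP $\mathcal M$, let $g_{\mathcal M}(s)$ be the maximal probability of reaching a state of a good EC. It is rational and computable. Choose an MD strategy $\tau$ of Min that minimizes $\sum_s g_{\mathcal G^\tau}(s)$, and put $g=g_{\mathcal G^\tau}$.

Write $g(a)$ for the expectation of $g$ after the action $a$. Call $a\in\mathsf{Act}(s)$ *flat* if all its successors have value $g(s)$. The *restricted game* $\widetilde{\mathcal G}$ is obtained in two steps.

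1. Delete the actions $a\in\mathsf{Act}(s)$ of Max with $g(a)<g(s)$.
2. Redirect all remaining non-flat actions, and all actions at states with $g=0$, to a sink $\top$ at weight 0.

The sink $\top$ has a loop of weight 0 and priority 0, which is a good EC. The following lemma is the counterpart of the progress property in [10].

**Lemma 4.**

(a) Every action $a\in\mathsf{Act}(s)$ of Min satisfies $g(a)\ge g(s)$.

(b) Every MDP $\mathcal M$ obtained from $\widetilde{\mathcal G}$ by an MD strategy of Min has $g_{\mathcal M}\equiv1$.

*Proof (Sketch).* A violation of either claim would let Min improve $\tau$. See Appendix A.4. ∎

**Theorem 1.** We have $u=g$, and this is also the value of $\mathsf{Gain}$. Given a rational $\varepsilon>0$, one can compute $N\ge1$ such that $v(s,N\mathbf 1)\ge u(s)-\varepsilon$ for all $s$.

*Proof (Sketch).* By Lemmas 2–4, Max wins $\widetilde{\mathcal G}$ with probability close to 1 and computable credit. In $\mathcal G$, Max restarts this strategy after each non-flat action. Then $g(s_n)$ is a submartingale, and many restarts are unlikely. See Appendix A.5. ∎

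**Theorem 2.** One can compute the set $T$ of states that are almost-surely winning for some credit, together with $N\ge1$ such that the credit $N\mathbf 1$ suffices throughout $T$.

*Proof (Sketch).* Lemma 3 reduces the problem to MDPs. There, Max must reach a $[d]$-sustainable EC that contains a good EC. Max then tries to win in the good EC and undoes every failed attempt in the larger one. See Appendix A.6. ∎

## 4 General Energy-Parity SGs

We now treat a prescribed credit. Small resources are stored in the state, and a new stage begins when one of them becomes large.

### 4.1 Reducing General SGs to SGs with Large Credit

For $I\subseteq[d]$ let $J=[d]\setminus I$. We write credits as $(x,y)$ with $x\in\mathbb N^J$ and $y\in\mathbb N^I$. The *value of stage $I$* is
$$v_I(s,x)=\sup_y v(s,(x,y)).$$
Thus $v_\emptyset=v$ and $v_{[d]}=u$.

**Definition 5 (Stage game).** For $B\ge1$, the *box* is $S\times\{0,\dots,B-1\}^J$. An *exit* is a pair in $S\times\mathbb N^J$ that lies outside the box and is reachable from it in one step. Let $q$ assign a rational number in $[0,1]$ to each exit.

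The SG $\mathcal H(I,B,q)$ has dimension $|I|$. In the box it behaves like $\mathcal G$, keeping the resources in $J$ in its state and the weights $w^I$ on its transitions. A step that makes a resource in $J$ negative leads to a losing sink $\bot$. An exit $e$ leads at weight 0 to $\top$ with probability $q(e)$, and to $\bot$ otherwise.

The function $q$ is a quantified reachability objective in the sense of [10]. We write $v^{\mathcal H}$ and $u^{\mathcal H}$ for the values in $\mathcal H$.

**Lemma 5.** Let $\mathcal H=\mathcal H(I,B,q)$, let $(s,x)$ lie in the box, and let $y\in\mathbb N^I$, $z\in\mathbb N^d$ and $\eta\ge0$.

(a) If $q\ge v_I$ on the exits, then $v(s,(x,y))\le v^{\mathcal H}((s,x),y)$.

(b) If $v(s',(x',0)+z)\ge q(s',x')-\eta$ at all exits, then $v(s,(x,y)+z)\ge v^{\mathcal H}((s,x),y)-\eta$.

(c) Suppose $q$ is $\{0,1\}$-valued and equals 1 at every exit that is almost-surely winning for some credit in $I$. If $(s,(x,y))$ is almost-surely winning in $\mathcal G$, then so is $((s,x),y)$ in $\mathcal H$.

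(d) Suppose $q$ is $\{0,1\}$-valued and $(s',(x',0)+z)$ is almost-surely winning whenever $q(s',x')=1$. If $((s,x),y)$ is almost-surely winning in $\mathcal H$, then so is $(s,(x,y)+z)$ in $\mathcal G$.

*Proof.* Paths of the two games correspond until they leave the box. Let $\delta>0$.

For (a), a strategy of Max in $\mathcal G$ induces one in $\mathcal H$, and Min has an answer holding it to $v^{\mathcal H}+\delta$. If an exit $e$ is reached without violating the energy condition, Min can hold the residual strategy to $v_I(e)+\delta\le q(e)+\delta$.

For (b), Max follows a $\delta$-optimal strategy of $\mathcal H$. Suppose it reaches an exit $(s',x')$ without having overdrawn the credit $y$. Then the actual energy is at least $(x',0)+z$, and Max switches to a $\delta$-optimal strategy for that credit. The total loss is at most $\eta+2\delta$.

Claim (d) follows by the same construction without losses. Claim (c) holds because an almost-surely winning strategy only visits almost-surely winning configurations. ∎

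### 4.2 Algorithm for General SGs

Let $\mathtt{SolveLarge}$ be one of two procedures. In *value mode* it returns $u$ and $N$ from Theorem 1, for a fixed $\varepsilon$. In *almost-sure mode* it returns the indicator of $T$ and $N$ from Theorem 2.

> **Algorithm 1 (Solve by stages).**
>
> 1. $(q_{[d]},B_d)\gets\mathtt{SolveLarge}(\mathcal G)$.
> 2. For $r=d-1,\dots,0$, put $B=B_{r+1}$ and do the following.
>    1. For each $I$ of size $r$ and each $(s,x)$ outside the box, define $q_I(s,x)=q_{I\cup\{j\}}(s,x^{J\setminus\{j\}})$, where $j$ is least with $x_j\ge B$.
>    2. For each such $I$, obtain $q_I$ on the box and a number $N_I$ from $\mathtt{SolveLarge}(\mathcal H(I,B,q_I))$.
>    3. $B_r\gets B+\max_I N_I$.
> 3. Return the functions $q_I$.

Since $B_{r+1}\ge B_{r+2}\ge\cdots$, the value $q_I(s,x)$ does not change when the entries of $x$ are capped at $B_{r+1}$. Each $q_I$ is therefore a finite table.

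**Theorem 3 (Approximation and almost-sure winning).** In value mode, $q_I-(d+1)\varepsilon\le v_I\le q_I$ for every $I$. In almost-sure mode, $q_\emptyset$ is the indicator of the almost-surely winning configurations. In particular, the minimal such configurations are computable.

*Proof.* In value mode we show, by downward induction on $r=|I|$, that
$$v_I(s,x)\le q_I(s,x)\quad\text{and}\quad v(s,(x,B_r\mathbf 1))\ge q_I(s,x)-(d-r+1)\varepsilon .$$
For $r=d$ this is Theorem 1. Let $r<d$. Outside the box, monotonicity and the induction hypothesis for $I\cup\{j\}$ give
$$v_I(s,x)\le q_I(s,x)\quad\text{and}\quad v(s,(x,B\mathbf 1))\ge q_I(s,x)-(d-r)\varepsilon .$$
Inside the box, the first inequality follows from Lemma 5(a). The second follows from Theorem 1 and Lemma 5(b), with $y=N_I\mathbf 1$, $z=(0,B\mathbf 1)$ and $\eta=(d-r)\varepsilon$.

In almost-sure mode the invariant has two parts.

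- If $(s,(x,y))$ is almost-surely winning for some $y$, then $q_I(s,x)=1$.
- If $q_I(s,x)=1$, then $(s,(x,B_r\mathbf 1))$ is almost-surely winning.

For $r=d$ this is Theorem 2. Outside the box, both parts are inherited from $I\cup\{j\}$, the second already with credit $B\mathbf 1$. Inside the box they follow from Theorem 2 and Lemma 5(c) and (d), with the same $y$ and $z$. For $I=\emptyset$ the invariant is the claim. ∎

### 4.3 Theoretical Implications: Limit-Sure Winning and Complexity

Approximation can confirm that a value is below 1, but it cannot confirm that a value equals 1. For that we use finite certificates. Let $L_I=\{(s,x):v_I(s,x)=1\}$, which is upward closed.

**Definition 6 (Certificate).** Let $I\ne[d]$, $B\ge1$, and let $X$ be a subset of the box. Put $q_X(s',x')=1$ if capping the entries of $x'$ at $B-1$ gives an element of $X$, and $q_X(s',x')=0$ otherwise. The pair $(B,X)$ is a *certificate* if:

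- **(C1)** $(s,x^{J\setminus\{j\}})\in L_{I\cup\{j\}}$ for all $(s,x)\in X$ and $j\in J$;
- **(C2)** $u^{\mathcal H}=1$ on $X$, where $\mathcal H=\mathcal H(I,B,q_X)$.

**Lemma 6.** Every certificate satisfies $X\subseteq L_I$. Conversely, if $B$ exceeds all entries of the minimal elements of $L_I$, then $B$ and the part of $L_I$ in the box form a certificate.

*Proof (Sketch).* At every exit, Max saves at least one unit of some resource and starts again from $X$. So Max either wins inside the box or saves enough to move to the next stage. See Appendix A.7. ∎

**Theorem 4 (Limit-sure winning).** It is decidable whether $v(s,k)=1$.

*Proof.* We show by downward induction on $|I|$ that membership in $L_I$ is decidable. For $I=[d]$ this is Theorem 1. Otherwise, (C1) is decidable by induction and (C2) by Theorem 1.

Run two searches in parallel. The first enumerates certificates and looks for one containing $(s,x)$. The second runs Algorithm 1 with $\varepsilon\to0$ and waits for $q_I(s,x)<1$. By Lemma 6 and Theorem 3, the first succeeds exactly when $(s,x)\in L_I$, and the second exactly when $(s,x)\notin L_I$. ∎

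In a *single-sided VASS-MDP* (a 1-VASS-MDP in [1]), only the controller changes the counters, and moves that would make a counter negative are disabled. A deadlocked play does not satisfy a Büchi condition. Hence allowing the disabled moves and declaring them losing preserves all values, and Theorem 4 applies.

**Corollary 1.** Limit-sure repeated reachability is decidable for single-sided VASS-MDPs.

**Corollary 2.** For $d=1$, deciding whether $v(s,k)=1$ is in $\mathsf{NP}\cap\mathsf{coNP}$.

*Proof (Sketch).* Confine the play to the states with $u=1$ and let Max buy a top even priority for one unit of energy. Limit-sure winning then becomes almost-sure winning, and [21] applies. See Appendix A.8. ∎

## 5 Conclusion and Future Work

For stochastic energy-parity games of any dimension, we have shown that almost-sure and limit-sure winning are decidable and that values can be approximated.

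Several questions remain. For $d\ge2$ our algorithms rely on Dickson's lemma and exhaustive search. The problems inherit 2-EXPTIME-hardness from games without chance when $d$ is part of the input [12], and we have no matching upper bound. We also decide limit-sure winning only for a given credit. Computing the minimal limit-surely winning credits would require deciding whether any such credit exists.

## References

1. P. A. Abdulla, R. Ciobanu, R. Mayr, A. Sangnier, J. Sproston. Qualitative analysis of VASS-induced MDPs. FoSSaCS 2016.
2. P. A. Abdulla, R. Mayr, A. Sangnier, J. Sproston. Solving parity games on integer vectors. CONCUR 2013.
3. M. Ajdarów. Polynomial VASS MDPs. arXiv:2611.04082, 2026.
4. L. de Alfaro. *Formal Verification of Probabilistic Systems.* PhD thesis, Stanford, 1997.
5. T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. Inf. Comput., 2013.
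6. T. Brázdil, S. Kiefer, A. Kučera, P. Novotný, J.-P. Katoen. Zero-reachability in probabilistic multi-counter automata. CSL-LICS 2014.
7. K. Chatterjee, L. Doyen. Energy and mean-payoff parity Markov decision processes. MFCS 2011.
8. K. Chatterjee, T. A. Henzinger. Strategy improvement and randomized subexponential algorithms for stochastic parity games. STACS 2006.
9. K. Chatterjee, M. Jurdziński, T. A. Henzinger. Quantitative stochastic parity games. SODA 2004.
10. K. Chatterjee, J.-P. Katoen, M. Weininger, T. Winkler. Stochastic games with lexicographic reachability-safety objectives. CAV 2020.
11. K. Chatterjee, M. Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. Acta Inf., 2014.
12. T. Colcombet, M. Jurdziński, R. Lazić, S. Schmitz. Perfect half space games. LICS 2017.
13. A. Condon. The complexity of stochastic games. Inf. Comput., 1992.
14. M. Dantam, R. Mayr. Approximating the value of energy-parity objectives in simple stochastic games. MFCS 2023.
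15. M. Dantam, R. Mayr. Finite-memory strategies for almost-sure energy-meanpayoff objectives in MDPs. ICALP 2024.
16. H. Gimbert, F. Horn. Solving simple stochastic tail games. SODA 2010.
17. H. Gimbert, E. Kelmendi. Submixing and shift-invariant stochastic games. Int. J. Game Theory, 2023.
18. E. Kopczyński. Half-positional determinacy of infinite games. ICALP 2006.
19. S. R. Kosaraju, G. F. Sullivan. Detecting cycles in dynamic graphs in polynomial time. STOC 1988.
20. R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. MDPs with energy-parity objectives. LICS 2017.
21. R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. Simple stochastic games with almost-sure energy-parity objectives are in NP and coNP. FoSSaCS 2021.
22. J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. TheoretiCS, 2024.
23. C. Rackoff. The covering and boundedness problems for vector addition systems. Theor. Comput. Sci., 1978.
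24. A. W. Tucker. Dual systems of homogeneous linear relations. In *Linear Inequalities and Related Systems*, 1956.

## A Appendix – Full Proofs

### A.1 Proof of Lemma 1 (Recurrent sets and undoing)

**(a)** The upward closure of a recurrent set is recurrent, so $X^*$ is upward closed.

Consider the following game without chance. Max chooses an action. Min then either picks one of its transitions or lets Max pick. Max wins if the resources in $Q$ stay non-negative and, in addition, either Min picks infinitely often or each member of $\mathcal F$ is met infinitely often. A round-robin counter turns the additional condition into a Büchi condition. By Fact 1, the minimal elements of the winning set $Y$ are computable.

We claim that $Y=X^*$. From $Y$, follow a winning strategy against an opponent who never picks. The play meets each member of $\mathcal F$. Its actions are $Y$-safe, since Min could have picked any transition. So $Y$ is recurrent. Conversely, Max wins from $X^*$ by following a tour and starting a new one whenever it ends or Min picks.

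Next we build a controller. Find by search an $X^*$-tour from each minimal element of $X^*$. The *nodes* are the positions on these tours at which an action is played. A node $\nu$ carries that action and the configuration $(s_\nu,x_\nu)$.

If the transition taken agrees with the tour and the tour is not finished, the controller moves to the next position. Otherwise it moves to the start of the tour of a minimal element below the successor configuration. Every step from $\nu$ to $\nu'$ with weight $w$ therefore satisfies
$$x_{\nu'}\le x_\nu+w^Q. \tag{1}$$
So the resources in $Q$ stay non-negative. Every bottom strongly connected component of this finite Markov chain contains the start of a tour, and hence the whole tour. This proves (a).

**(b)** Fix a bottom component of the controller for $C$. It contains every action of $C$. For a transition $t=(a,w,s')$, choose a node $\nu$ in this component with action $a$, and let $\nu'$ be its successor under $t$.

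The routine $\mathsf{undo}(t)$ runs the controller from $\nu'$ until it is at $\nu$, which takes finite expected time. By (1), its accumulated weight in $Q$ is always at least $-x_{\nu'}$. At the end it is at least $x_\nu-x_{\nu'}\ge-w^Q$. To undo a path, undo its transitions in reverse order. ∎

### A.2 Proof of Lemma 2 (Characterizing good end components)

Let $C$ be an EC with set $Q$ of tight coordinates. Sums of bounds are bounds, so some bound $(\lambda^*,h^*)$ has $\lambda^*$ positive exactly on $Q$. If (G2) holds, then

$$\lambda^*\cdot w(\pi)\ \text{ is bounded over all paths $\pi$ in $C$, and is 0 on closed paths.} \tag{2}$$

**(a)** Suppose $C$ is not good. We show that $E=\mathsf{Gain}\cap\{\mathrm{Inf}=C\}$ is a null set. This is clear if (G1) fails.

Suppose (G2) fails for a bound $(\lambda,h)$ and a transition $t$. The event $E$ is a countable union of events $E_{m,b}$, on which only actions of $C$ are played from step $m$ on and $W_n\ge-b\mathbf 1$ for all $n$.

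Start the process $\lambda\cdot W_n+h(s_n)$ at step $m$. Freeze it as soon as an action outside $C$ is chosen or $W_n\ge-b\mathbf 1$ fails. The result is a supermartingale that is bounded below, so it converges almost surely. On $E_{m,b}$ it is never frozen, and almost surely it jumps by $\Delta(t)\ne0$ infinitely often. Hence $E_{m,b}$ is null.

Now suppose (G2) holds and $E$ has positive probability. On $E$, the sequence $W_n^Q$ is bounded below. By (2) it is also bounded above. Almost surely, whenever an action is played infinitely often at the same pair $(s_n,W_n^Q)$, each of its transitions is taken infinitely often from that pair. Fix a play in $E$ with this property.

Let $X$ be the set of pairs that this play visits infinitely often, translated into $S\times\mathbb N^Q$. Only finitely many pairs occur at all, so from some point on every action played is $X$-safe. Late segments of the play therefore provide an $X$-tour from each element of $X$. Thus (G3) holds, a contradiction.

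**(b)** We proceed in four steps.

*Step 1: drift.* Tucker's theorem [24] states that for every real matrix $M$ there are $f,y\ge0$ with
$$Mf\ge0,\qquad M^{\top}y\le0,\qquad f-M^{\top}y>0,\qquad y+Mf>0,$$
where the strict inequalities hold in every component.

Index the columns by the actions of $C$. Let $\bar w(a)$ be the expected weight of $a$. Take one row for each coordinate of the constraint $\mu:=\sum_af_a\bar w(a)\ge0$. Take two opposite rows for each state, expressing that the flow $f$ is conserved there.

Then $y$ gives a bound $(\lambda,h)$, and $(M^\top y)_a$ is the expectation of $\Delta$ under $a$. By (G2) this expectation is 0, so $f>0$. For $i\notin Q$ we have $\lambda_i=0$, and so $\mu_i>0$. By (G2) and conservation of flow, $\lambda^*\cdot\mu=0$, and so $\mu^Q=0$.

These conditions on $f$ are rational linear constraints, so we may take $f$ rational with sum 1. Let $\sigma_f$ play the actions of each state in proportion to $f$. It induces an irreducible Markov chain with action frequencies $f$. Hence $W_m/m\to\mu$ almost surely and in $L^1$.

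*Step 2: returning.* By (2), a closed path whose weight in $Q$ is non-negative has weight 0 in $Q$. So every terminating run of $\mathsf{undo}(\pi)$ has weight exactly $-w(\pi)^Q$ in $Q$.

Fix a state $s_0$ of $C$. The weights in $Q$ of the closed paths at $s_0$ are closed under addition and, by undoing, under negation. They form a lattice $\Lambda\subseteq\mathbb Z^Q$. Choose a basis of $\Lambda$. For each basis vector $e$, undoing closed paths of weights $-e$ and $e$ gives routines from $s_0$ to $s_0$ with weights $e$ and $-e$ in $Q$. For each state $s$ of $C$, also fix a path $\pi_s$ from $s_0$ to $s$.

Suppose a path from $s_0$ has reached $s$ with weight $x$ in $Q$. Run $\mathsf{undo}(\pi_s)$. The total weight in $Q$ is now $x-w(\pi_s)^Q\in\Lambda$, and $O(1+\|x\|)$ basis routines cancel it. Thus Max can return to $s_0$ with total weight 0 in $Q$, in expected time $O(1+\|x\|)$. The implied constants depend only on $C$ and the choices just made.

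*Step 3: rounds.* A round starts at $s_0$, plays $\sigma_f$ for $m$ steps, and then returns as in Step 2. Since $\mathbb E\|W_m^Q\|=o(m)$, the return takes expected time $o(m)$. The expected weight of a round in a coordinate $i\notin Q$ is therefore $\mu_im-o(m)$. Fix $m\ge|S|$ so large that all these expectations are positive, and repeat rounds forever.

This strategy has finite memory. Its reachable memory states form an irreducible Markov chain, because every round ends almost surely. The chain has three properties.

- It uses every action of $C$.
- It has positive mean weight in each coordinate outside $Q$.
- It has no negative cycle in any coordinate of $Q$, because the weight in $Q$ is surely bounded below during a round and is 0 at its end.

These properties are decidable for a given finite-memory strategy with rational probabilities. So such a strategy can be found by enumeration. It can be started at any state of $C$, and by (G1) it satisfies $\mathsf{Par}$ almost surely.

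*Step 4: credit.* In a coordinate without negative cycles, the accumulated weight is at least $-w_{\max}$ times the size of the chain.

Consider a coordinate $i$ with mean weight $\beta>0$. Solving the Poisson equation gives a rational function $\varphi$ on the states $\nu$ of the chain such that $W_n^{\{i\}}+\varphi(\nu_n)-n\beta$ is a martingale. Let $c>0$ bound its increments, and put $D=\max\varphi-\min\varphi$. For $N>D$, Azuma's inequality gives
$$\mathbb P\bigl(\exists n:W_n^{\{i\}}\le-N\bigr)\le\sum_{n\ge1}e^{-(n\beta+N-D)^2/(2nc^2)}\le e^{-\beta(N-D)/c^2}\sum_{n\ge1}e^{-n\beta^2/(2c^2)}.$$
A union bound over the coordinates yields a computable $N$. ∎

### A.3 Proof of Lemma 3 (Interleaving)

Cut the play at its visits to $p$. The initial segment belongs to thread 1. Each later segment belongs to thread $i$ if Min begins it with an action of $A_i$. Then thread 1 is a path of $\mathcal G_1$ from $s$, and thread 2 is a path of $\mathcal G_2$ from $p$. Within thread $i$, Max follows the given strategy $\sigma_i$, applied to the history of that thread.

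Fix a strategy of Min. Give each thread its own independent random seeds for the moves of Max and of chance. If a thread is finite, extend it to a play of $\mathcal G_i$, using $\sigma_i$, fixed actions of Min and the unused seeds.

The seeds for a step of a thread are independent of its earlier steps and of Min's action in that step. So the extended thread $i$ is distributed as a play under $\sigma_i$ and a strategy $\tau_i$, where $\tau_i$ is the conditional distribution of Min's action given the history of the thread.

With probability at least $1-\varepsilon_1-\varepsilon_2$, both extended threads satisfy their objectives $\mathsf{EP}(k_i)$. In that case the actual play satisfies $\mathsf{EP}(k_1+k_2)$. Indeed, each $W_n$ is the sum of the weights of a prefix of each thread. Moreover, the largest recurring priority of the play is that of one of the infinite threads. ∎

### A.4 Proof of Lemma 4 (Restriction to locally optimal actions)

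In every MDP, $g_{\mathcal M}(s)=\max_{a\in\mathsf{Act}(s)}g_{\mathcal M}(a)$. This includes the states of good ECs, where both sides equal 1.

We use two observations about an MDP $\mathcal M$ in which $g(a)\le g(s)$ for all $s$ and $a\in\mathsf{Act}(s)$. First, all actions of an EC are flat, as one sees by starting from a state of the EC where $g$ is least. Second, if $g=1$ on all good ECs, then $g_{\mathcal M}\le g$, because $g(s_n)$ is a non-negative supermartingale.

**(a)** Suppose $g(a)<g(p)$ for an action $a$ at a Min state $p$. Change $\tau$ at $p$ to $a$, and call the resulting MDP $\mathcal M$. The observations apply to it. As $a$ is not flat, no EC of $\mathcal M$ contains $p$. So every EC of $\mathcal M$ is an EC of $\mathcal G^\tau$, and $g=1$ on the good ones. Hence $g_{\mathcal M}\le g$, and $g_{\mathcal M}(p)\le g(a)<g(p)$. This contradicts the choice of $\tau$.

**(b)** Suppose the claim fails for an MD strategy $\tilde\tau$. Then some state of $\widetilde{\mathcal G}^{\tilde\tau}$ cannot reach any good EC, since otherwise a good EC could be reached almost surely from every state. Let $Z$ be the set of states reachable from it. As $\top\notin Z$, all actions available in $Z$ are flat, and $g$ has a constant value $\gamma>0$ on $Z$.

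Let $\mathcal M$ be the MDP obtained from $\mathcal G$ by playing $\tilde\tau$ on $Z$ and $\tau$ elsewhere. The observations apply again. An EC of $\mathcal M$ that meets $Z$ consists of flat actions. It therefore lies in $Z$, is an EC of $\widetilde{\mathcal G}^{\tilde\tau}$, and is not good. All other ECs of $\mathcal M$ are ECs of $\mathcal G^\tau$. Hence $g_{\mathcal M}\le g$.

To reach a good EC from $Z$, Max must play a deleted action $a$ at a state of $Z$. Each of these finitely many actions has $g_{\mathcal M}(a)\le g(a)<\gamma$. So $g_{\mathcal M}<\gamma$ on $Z$, which contradicts the choice of $\tau$. ∎

### A.5 Proof of Theorem 1 (Values with large credit)

By Lemma 2(a), Min holds the probability of $\mathsf{Gain}$ to $g$ by playing $\tau$. So $u$ is at most the value of $\mathsf{Gain}$, which is at most $g$. It remains to compute $N$ with $v(s,N\mathbf 1)\ge g(s)-\varepsilon$ for all $s$.

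*The restricted game.* Consider a game in which every MD strategy of Min yields an MDP with $g_{\mathcal M}\equiv1$. We claim that for each rational $\varepsilon'>0$ one can compute $N'$ such that Max can guarantee $\mathsf{EP}(N'\mathbf 1)$ with probability $1-\varepsilon'$ from every state.

If the game is an MDP, compute $n$ such that Max reaches a good EC within $n$ steps with probability $1-\varepsilon'/2$. Add $nw_{\max}$ to the largest credit given by Lemma 2(b) for $\varepsilon'/2$. Otherwise split the actions of a Min state. Both smaller games satisfy the hypothesis, so induction with error $\varepsilon'/2$ and Lemma 3 prove the claim. By Lemma 4(b), the claim applies to $\widetilde{\mathcal G}$.

*The original game.* Divide the play into phases, each ending with a non-flat action. In each phase, Max restarts the strategy for $\widetilde{\mathcal G}$. We stop the analysis if a state with $g=0$ is reached. Max uses no deleted action, so by Lemma 4(a) the stopped process $g(s_n)$ is a submartingale.

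Let $\rho$ be the least transition probability. Each non-flat action increases $g$ with probability at least $\rho$, and $|S|$ consecutive increases are impossible. So, conditionally on the past, a further $|S|$ non-flat actions occur with probability at most $1-\rho^{|S|}$. Choose $m\ge1$ with $(1-\rho^{|S|})^m\le\varepsilon/2$. Put $\ell=m|S|$ and $\varepsilon'=\varepsilon/(2\ell)$.

There are almost surely finitely many phases, and more than $\ell$ with probability at most $\varepsilon/2$. The final value $g_\infty$ of the submartingale satisfies
$$\mathbb P(g_\infty>0)\ge\mathbb E[g_\infty]\ge g(s).$$
Each phase, read as a play of $\widetilde{\mathcal G}$, violates $\mathsf{EP}(N'\mathbf 1)$ with conditional probability at most $\varepsilon'$.

So with probability at least $g(s)-\varepsilon$, there are at most $\ell$ phases, none violates its objective, and $g_\infty>0$. The last phase is then infinite, and the play satisfies $\mathsf{EP}(N\mathbf 1)$ for $N=1+\ell(N'+w_{\max})$. ∎

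### A.6 Proof of Theorem 2 (Almost-sure winning with large credit)

*Reduction to MDPs.* Split a Min state $p$ as in Lemma 3, and compute $(T_i,N_i)$ for $\mathcal G_i$ recursively. Clearly $T\subseteq T_1\cap T_2$.

If $p\in T_1\cap T_2$, then Lemma 3 gives $T=T_1$, with $N=N_1+N_2$. If $p\notin T_i$, then an almost-surely winning strategy of $\mathcal G_i$ never allows a visit to $p$. It is therefore also winning in $\mathcal G$, so $T=T_i$ and $N=N_i$.

Now let the game be an MDP. Call a state an *anchor* if it lies in a $[d]$-sustainable EC $D$ that contains a good EC $C$. The set of anchors is computable by enumerating ECs.

*Anchors are winning with computable credit.* Fix a state $s_0$ of $C$, and let $N_0$ be the credit from Lemma 2(b) for $\varepsilon=1/2$. An *attempt* plays the strategy of that lemma from $s_0$. It *fails* when its accumulated weight first violates $W_n\ge-N_0\mathbf 1$.

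A failed attempt is a path in $C$ from $s_0$ of weight at least $-(N_0+w_{\max})\mathbf 1$. Consider the pairs (last state, weight) of all such paths. They form an effectively semilinear set by Parikh's theorem. So its finitely many minimal elements are computable, together with a path realizing each.

After a failure, Max selects one of these paths $\pi$ with the same last state and no larger weight, and runs $\mathsf{undo}(\pi)$ in $D$. This returns to $s_0$ with at least the energy that Max had before the attempt. Max then makes a new attempt.

The accumulated weight surely stays above a computable bound. Each attempt fails with probability at most $1/2$, so almost surely some attempt lasts forever, and it almost surely satisfies $\mathsf{Par}$. From any other state of $D$, Max first undoes a path from $s_0$ to that state.

*Winning configurations can safely reach an anchor.* Let $R$ be the upward-closed set of almost-surely winning configurations. An almost-surely winning strategy plays only $R$-safe actions.

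For $\kappa\in R$, let $\mathrm{Post}(\kappa)$ be the set of configurations reachable from $\kappa$ by $R$-safe actions, including $\kappa$. The downward closures of these sets decrease along such paths. So from any $\kappa\in R$ one can reach some $\kappa_0$ such that, for all $\kappa'$ in $X=\mathrm{Post}(\kappa_0)$, the sets $\mathrm{Post}(\kappa')$ and $X$ have the same downward closure.

Let $D$ be the set of actions that are $R$-safe at some element of $X$. Take $\kappa'\in X$ and $a\in D$, with $a$ being $R$-safe at $\kappa''\in X$. From $\kappa'$ one can reach a configuration above $\kappa''$ by $R$-safe actions, and $a$ is $R$-safe there too. At elements of $X$, the $R$-safe actions are $X$-safe. Concatenating such paths shows that $D$ is an EC and that $X$ is recurrent for it. So $D$ is $[d]$-sustainable.

An almost-surely winning strategy from $\kappa_0$ plays only in $D$. By Lemma 2(a), $D$ contains a good EC. So the state of $\kappa_0$ is an anchor.

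*Computing $T$.* Replace the actions of each anchor by a loop of weight 0. Let $\mathcal F$ have the set of these loops as its only member, and compute $X^*$ for $Q=[d]$.

By the previous paragraphs, $R$ together with all configurations at anchors is recurrent, so $R\subseteq X^*$. Conversely, from $X^*$ Max reaches an anchor almost surely while keeping all resources non-negative, by Lemma 1(a). Adding the credit needed at anchors then gives an almost-surely winning configuration.

Hence $T$ is the set of states occurring in $X^*$. A sufficient $N$ is obtained from the minimal elements of $X^*$ and the credit for the anchors. ∎

### A.7 Proof of Lemma 6 (Certificates)

*Soundness.* Let $(B,X)$ be a certificate with $X\neq\emptyset$. Put
$$\alpha_m=\inf\{v_I(s,x+b):(s,x)\in X,\ b\in\mathbb N^J,\ \|b\|_1\ge m\}.$$
Fix $\varepsilon>0$. By (C1) and the finiteness of $X$, there is $M$ such that $v_I(s,x+b)\ge1-\varepsilon$ whenever $(s,x)\in X$ and some $b_j\ge M$. Hence $\alpha_{dM}\ge1-\varepsilon$.

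We show that $\alpha_m\ge\alpha_{m+1}$. Let $(s,x)\in X$, $\|b\|_1\ge m$ and $\delta>0$. At an exit $(s',x')$ with $q_X=1$, capping removes at least one unit. So $x'+b=x''+b'$ with $(s',x'')\in X$ and $\|b'\|_1\ge m+1$. There are finitely many exits, so a single $y_0\in\mathbb N^I$ satisfies
$$v(s',(x'+b,y_0))\ge\alpha_{m+1}-\delta$$
at all exits with $q_X=1$.

Apply Lemma 5(b) with $z=(b,y_0)$ and $\eta=1-\alpha_{m+1}+\delta$. Its hypothesis is trivial at exits with $q_X=0$. Taking the supremum over $y$ and using (C2) gives $v_I(s,x+b)\ge\alpha_{m+1}-\delta$.

Thus $\alpha_0\ge\alpha_{dM}\ge1-\varepsilon$ for every $\varepsilon$, and so $X\subseteq L_I$.

*Completeness.* Let $B$ be as in the lemma, and let $X$ be the part of $L_I$ in the box. Condition (C1) holds by monotonicity. Capping at $B-1$ does not affect membership in $L_I$, so $q_X$ is the indicator of $L_I$ on the exits.

Choose a rational $\delta\in(0,1]$ such that $v_I\le1-\delta$ at the finitely many exits outside $L_I$. Let $q'$ equal $1-\delta$ at these exits and 1 at the others, and put $\mathcal H'=\mathcal H(I,B,q')$. By Lemma 5(a), $u^{\mathcal H'}=1$ on $X$.

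For any strategies and any credit, the probability of losing in $\mathcal H(I,B,q_X)$ is at most $1/\delta$ times the probability of losing in $\mathcal H'$. This gives (C2). ∎

### A.8 Proof of Corollary 2 (One resource)

Let $U=\{s:u(s)=1\}$. Form $\mathcal G'$ by turning the states outside $U$ into losing sinks and inserting a choice of Max after every transition into $U$. Max may either continue at weight 0 and priority 0, or *trade*. A trade has weight $-1$ and an even priority above all others. We claim that $v(s,k)=1$ if and only if $(s,k)$ is almost-surely winning in $\mathcal G'$.

Suppose $(s,k)$ is almost-surely winning in $\mathcal G'$, and let $\varepsilon>0$. Choose $M$ with $v(s',M)>1-\varepsilon$ for all $s'\in U$. In $\mathcal G$, Max simulates the winning strategy without paying for trades. After the $M$-th trade the state lies in $U$ and the energy is at least $M$, so Max can switch to a strategy that wins with probability $1-\varepsilon$. Almost all plays with fewer trades satisfy $\mathsf{EP}(k)$. Hence $v(s,k)=1$.

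Conversely, let $v(s,k)=1$. Take the certificate $(B,X)$ of Lemma 6 for $I=\emptyset$ with $B>k$. Then $\mathcal H(\emptyset,B,q_X)$ is a finite stochastic parity game with value 1 on $X$. Such games have optimal strategies [9], so Max wins it almost surely from $X$.

This strategy visits only configurations of value 1 in $\mathcal H$. By Lemma 5(b) with $\eta=0$, these have value 1 in $\mathcal G$ as well, so their states lie in $U$. In $\mathcal G'$, Max follows this strategy, trades at every exit, and restarts from the capped configuration in $X$. The energy never becomes negative. Almost surely there are either infinitely many trades, or the play eventually stays in the box and satisfies $\mathsf{Par}$. This proves the claim.

By Theorem 1, $U$ is the set of states where $\mathsf{Gain}$ has value 1. Since $\mathsf{Gain}$ is prefix-independent, these are the states where it can be won almost surely [16]. For $d=1$, almost-sure winning of $\mathsf{Gain}$ and of $\mathsf{EP}(k)$ are both in $\mathsf{NP}\cap\mathsf{coNP}$ [21]. We have thus solved the problem in polynomial time with oracles in $\mathsf{NP}\cap\mathsf{coNP}$, and this class is closed under such reductions. ∎
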